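# Exact counterdiabatic control of tight-binding lattices with nearest-neighbor couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counterdiabatic (CD) driving of extended lattices is usually approximate, because the exact correction couples distant sites. Here we find all ramps of an open tight-binding lattice for which a nearest-neighbor correction is exact for every eigenstate. Two lattices can be joined by such a ramp, with all links kept on, if and only if their energy levels have the same cross-ratios. For four or more sites this excludes every such ramp from a tilted to a flat lattice. The obstruction disappears if second-neighbor corrections are allowed, or if the ramp passes through zero tunneling. Along the latter route, we prove that the Toda flow prepares all $L$ eigenstates of a flat lattice with unit fidelity in a time $[L/2+o(L)]/J$. To leading order, no protocol with tunneling bounded by $J$ is faster.

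---

A quantum system follows its instantaneous eigenstates when its Hamiltonian changes slowly compared with its level spacings. In an extended lattice those spacings shrink with size, and slow ramps soon become impractical. Counterdiabatic (CD) driving lifts this restriction by adding a term that rotates the state along with the eigenbasis [1,2]. In general that term links every pair of sites, while an experiment can address only a few links.

The usual response is to keep the best local approximation to the CD term [3]. Meier *et al.* did so in a synthetic lattice of atomic momentum states [4]. They reported 88% transfer across seven sites, and eigenstate preparation efficiencies of 0.92 on average for five sites and about 0.8 for a nine-site state. Čepaitė *et al.* improved the transfer in this model by optimizing the ramp numerically [5]. Krylov and polynomial expansions reduce the error systematically, at the price of longer-range terms [6–8]. Exact lattice protocols are available for one selected state [9,10]. For all states at once, Okuyama and Takahashi showed that the CD term is exactly nearest-neighbor when the lattice obeys the Toda equations, and noted that this flow leads to decoupled sites [11]. To our knowledge, it has remained open which lattices exact local driving can connect, and how fast it can prepare the eigenstates of a flat lattice.

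Here we answer both questions. We classify the ramps whose exact CD term has a given range, and we find the complete set of quantities that nearest-neighbor CD driving must conserve. We then carry out both tasks of Ref. [4] exactly, for any lattice size and with the same controls. For eigenstate preparation, we prove that the duration reaches the speed limit set by the maximum tunneling. All results are analytical and concern the ideal single-particle model.

## I. INTRODUCTION

In a two-site lattice, the real eigenvectors can rotate in only one plane. A single imaginary tunneling element generates that rotation, so every ramp can be corrected exactly. With $L$ sites there are $L(L-1)/2$ planes of rotation but only $L-1$ links. An exact local correction then exists only if the ramp is chosen to fit the available controls.

A familiar example is a spin of length $(L-1)/2$ in a rotating field. Written as a lattice, it has a linear tilt and tunnelings proportional to $\sqrt{n(L-n)}$, and its CD term is nearest-neighbor [2]. Its levels stay equally spaced, however. The levels of a flat, uniform lattice crowd together at the band edges, so no spin rotation can reach it.

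We will see that this example reflects a general rule. A lattice has $2L-1$ parameters, but for $L\ge3$ only four directions of change admit an exact local correction. Alternating between these directions gives full control of the weights of the eigenstates on the first site. It can move the spectrum only by a Möbius transformation. To reshape the spectrum further, one needs either longer-range corrections or a moment at which some of the links are off.

## II. RESULTS

We first determine the exactly correctable ramps and the lattices that they connect. We then apply them to tilt inversion and to eigenstate preparation. Derivations are given in the appendices.

With $\hbar=1$, the Hamiltonian is

$$H=\sum_{n=1}^{L-1}t_n\big(|n\rangle\langle n+1|+\text{H.c.}\big)+\sum_{n=1}^{L}V_n|n\rangle\langle n| .\tag{1}$$

The sign convention of Ref. [4] is recovered by $|n\rangle\to(-1)^n|n\rangle$. We call the lattice *connected* if all $t_n>0$. It then has distinct levels $E_1>\dots>E_L$ and real eigenvectors $\psi_k$ with $\psi_k(1)=\sqrt{w_k}>0$. The levels and the normalized weights $w_k$ are smooth global coordinates on the set of connected lattices [12].

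For a piecewise smooth ramp $H(\lambda)$ traversed in time $\tau$, exact CD driving uses

$$H_{\rm CD}=H+i\dot\lambda B,\qquad B=\sum_k|\partial_\lambda\psi_k\rangle\langle\psi_k| ,\tag{2}$$

where $B$ is real and antisymmetric. We say that $B$ has range at most $r$ if $B_{nm}=0$ for $|n-m|>r$. Any other Hamiltonian that drives all eigenstates without transitions differs from Eq. (2) by a real function of $H$. It has the same imaginary part, and so cannot have a shorter range than $B$.

### A. Ramps with an exact local correction

**Result 1.** *Let $r\ge1$. Along a ramp of connected lattices, $B$ has range at most $r$ if and only if, at each $\lambda$, there are real polynomials $p$ and $q$ with $\deg p\le r+1$ and $\deg q\le r$ such that*

$$\partial_\lambda E_k=p(E_k),\qquad \partial_\lambda\ln w_k=q(E_k)\qquad\text{for all }k.\tag{3}$$

For $r=1$, write $\alpha_n=B_{n,n+1}$ and $p(E)=p_2E^2+p_1E+p_0$. The most general exactly correctable ramp is then

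$$\begin{aligned}
\alpha_n&=[\gamma+(n-1)p_2]\,t_n,\\
\partial_\lambda t_n&=\alpha_n(V_{n+1}-V_n)+p_2t_n(V_n+V_{n+1})+p_1t_n,\\
\partial_\lambda V_n&=2(\alpha_nt_n-\alpha_{n-1}t_{n-1})+p_2(t_n^2+t_{n-1}^2)+p(V_n).
\end{aligned}\tag{4}$$

Here $t_0=t_L=0$, and $\gamma,p_0,p_1,p_2$ are arbitrary functions of $\lambda$. The weights obey $\partial_\lambda\ln w_k=2\gamma(E_k-V_1)$.

The controls $p_0$ and $p_1$ shift and rescale $H$. The control $\gamma$ generates the Toda flow of Ref. [11]. The control $p_2$ deforms the spectrum nonlinearly.

Flows of the form (3) are known in the theory of Jacobi matrices as nonisospectral flows and master symmetries [13,14], and the "if" direction belongs to that theory. The point for control is that there are no other exact ramps.

### B. Lattices that can be connected

**Result 2.** *Two connected lattices can be joined by a ramp of connected lattices with nearest-neighbor $B$ if and only if all cross-ratios*

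$$\frac{(E_i-E_k)(E_j-E_l)}{(E_i-E_l)(E_j-E_k)}\tag{5}$$

*of four distinct levels agree. If $B$ may have range two, any two connected lattices can be joined.*

There are $L-3$ independent cross-ratios, so lattices of two or three sites are unconstrained. The obstruction first appears at four sites, and it applies to the lattices used in Ref. [4].

**Result 3.** *Let $L\ge4$, $t>0$ and $V_0\ne0$. No ramp of connected lattices with nearest-neighbor $B$ joins the tilted lattice $t_n=t$, $V_n=nV_0$ to a flat lattice with uniform tunneling.*

Both ramps of Ref. [4] go from a tilted to a flat lattice with all links on, so their local corrections are necessarily inexact. Reshaping the path between these two lattices, in the manner of Ref. [5], cannot remove this defect while the links stay on. The statement concerns transitionless driving of all eigenstates. It does not exclude perfect final fidelity for one state.

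The way around Result 3 is to let the tunneling vanish. Consider the Toda flow, with $p=0$, $\gamma=\pm1$ and ramp parameter $s$. It keeps the levels fixed and gives $w_k(s)\propto w_k(0)e^{\pm2sE_k}$. As $s\to\infty$, the tunnelings decay exponentially and the site energies approach the levels, in decreasing order for $\gamma=1$ and increasing order for $\gamma=-1$ [12]. Once the sites are decoupled, their energies can be moved at will with $B=0$. Running a second Toda flow backward then reaches any target lattice.

The Toda flow takes a finite physical time. Define the length of a ramp by

$$\ell=\int\max_n|\alpha_n|\,d\lambda .\tag{6}$$

The choice $|\dot\lambda|=J/\max_n|\alpha_n|$ keeps every CD coupling at or below $J$ and completes the ramp in time $\ell/J$.

The same time applies, as an infimum, when $J$ bounds the *total* tunneling. Rescaling $H\to\beta H$ changes no eigenvector and can be done suddenly. On a Toda segment the total tunneling is then $t_n(\beta+i\gamma\dot s)$, and the duration tends to $\ell/J$ as $\beta\to0$. The tunneling phase is the same on every link.

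### C. Inverting the tilt of the lattice

Take initial and final lattices with slopes $V_0>0$ and $-V_0$, and uniform tunnelings $t_{\rm i},t_{\rm f}\le V_0/3$. The experiment of Ref. [4] has $t_{\rm i}/V_0\approx0.025$ and $t_{\rm f}/V_0\approx0.275$.

We first decouple the initial lattice with the Toda flow that preserves the order of its site energies. This segment has length at most $2t_{\rm i}/V_0$, independent of $L$ (App. A 4). We then arrange the site energies in an equally spaced ladder and apply the spin rotation

$$V_n=V_0\Big(n-\tfrac{L+1}{2}\Big)\cos\vartheta,\qquad t_n=\alpha_nV_0\sin\vartheta,\qquad \alpha_n=\tfrac12\sqrt{n(L-n)},\tag{7}$$

for $0\le\vartheta\le\pi$. Finally, we move the site energies to the levels of the final lattice and reverse its decoupling flow.

Every eigenstate is transported with unit fidelity, and the total length obeys

$$\ell\le\frac{\pi L}{4}+\frac{2(t_{\rm i}+t_{\rm f})}{V_0}.\tag{8}$$

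The leading term is the time of the perfect-transfer chain [15], which is optimal among static chains [16]. Matching the uniformly coupled end points exactly adds only a constant.

### D. Preparing the eigenstates of a flat lattice

The target is now $t_n=1$, $V_n=0$, in units of its tunneling. With $N=L+1$, its levels and eigenvectors are

$$x_k=2\cos\theta_k,\qquad \psi_k(n)=\sqrt{2/N}\,\sin n\theta_k,\qquad \theta_k=\pi k/N .\tag{9}$$

Let $t_n(s)$ be the tunnelings of the Toda flow with $\gamma=1$ that starts from this lattice. Run from $s=\infty$ to $s=0$, this flow takes site $k$ to eigenstate $k$, up to a phase, for every $k$. Its length is $\ell_L=\int_0^\infty\max_nt_n(s)\,ds$.

The smallest level spacing is of order $L^{-2}$, so the last links decay very slowly in $s$. They are weak, however, and that part of the flow can be traversed quickly.

**Result 4.** *For every $L$, $\ell_L\le18(L+1)$, and*

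$$\lim_{L\to\infty}\frac{\ell_L}{L}=\frac12 .\tag{10}$$

*Conversely, consider any time-dependent nearest-neighbor Hamiltonian with tunneling magnitudes at most $J$ and arbitrary site energies. If it takes an end site to an eigenstate of the flat lattice in time $T$, then $JT\ge L/2-O(L^{1/3}\ln^{2/3}L)$.*

The converse is the usual light-cone argument [17]. The substance of the result is that transitionless driving reaches this bound, for all eigenstates at once and with no optimization. The constant arises from the estimate

$$\limsup_{N\to\infty}\ \max_nt_n(\kappa N)\le\min\Big\{1,\frac1{16\kappa^2}\Big\},\qquad\kappa>0,\tag{11}$$

whose right side integrates to $1/2$.

Starting instead from a tilted lattice with $t\le|V_0|/3$, as in Ref. [4], changes the upper and lower bounds on $JT$ by at most $2/3$. For the upper bound we prepend the decoupling flow, using the mirror image of the protocol if the slope is positive. For the lower bound we prepend its reverse.

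## III. DISCUSSION

Exact CD driving with nearest-neighbor couplings is possible in lattices of any size, but only along the ramps of Eq. (4) while all links are on. These ramps conserve the cross-ratios of the spectrum and nothing else. This explains why a tilted lattice of four or more sites cannot be flattened exactly without switching links off, and why second-neighbor corrections suffice.

The protocols of Secs. II C and II D use only the site energies and complex tunnelings available in Ref. [4]. Time-optimal lattice transport has been approached by giving up adiabatic following [18]. Result 4 shows that, for eigenstate preparation with bounded tunneling, following the eigenstates costs nothing at leading order.

Several limitations remain. We have not determined the $o(L)$ correction, and the constant 18 is far from sharp. The range-two part of Result 2 gives no bound on the duration. Off-resonant couplings and other experimental errors are not modeled.

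Interactions are only partly covered. For a condensate in a single eigenstate, the mean-field term $-U|\psi(n)|^2$ of Ref. [4] is canceled by adding the known potential $U|\psi_k(n)|^2$ to $V_n$. This works for one value of $U$, and so not across an inhomogeneous cloud.

## APPENDIX A: DERIVATION OF THE EXACT COUNTERDIABATIC EQUATIONS

### 1. Range of the correction

The eigenvalue equation gives $\psi_k(n)=\sqrt{w_k}\,\varphi_n(E_k)$, where $\varphi_n$ is a polynomial of degree $n-1$. These polynomials are orthonormal for the weights $w_k$. Differentiating $H=\sum_kE_k|\psi_k\rangle\langle\psi_k|$ gives

$$\partial_\lambda H=[B,H]+p(H),\tag{A1}$$

where $p$ is the polynomial of degree $d\le L-1$ that interpolates $\partial_\lambda E_k$.

Suppose that $B$ has range at most $r$. By Eq. (A1), $p(H)$ has range at most $r+1$. If $p\neq0$, its $(1,d+1)$ element is the leading coefficient of $p$ times $t_1\cdots t_d$, which is nonzero. Hence $d\le r+1$. The first component of $\partial_\lambda\psi_k=B\psi_k$ reads

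$$\partial_\lambda\sqrt{w_k}=\sqrt{w_k}\sum_{m\le r+1}B_{1m}\varphi_m(E_k),\tag{A2}$$

which gives $q$ with degree at most $r$.

Conversely, Eq. (3) implies $\partial_\lambda\psi_k(n)=\sqrt{w_k}f_n(E_k)$, where

$$f_n=\tfrac12q\varphi_n+p\varphi_n'+\partial_\lambda\varphi_n$$

has degree at most $n-1+r$. By orthogonality, $B_{nm}=\sum_kw_kf_n(E_k)\varphi_m(E_k)$ vanishes for $m>n+r$. Antisymmetry covers $m<n-r$. This proves Result 1.

For $r=1$, the $(n,n+2)$ element of Eq. (A1) is

$$\alpha_nt_{n+1}-t_n\alpha_{n+1}+p_2t_nt_{n+1}=0 .$$

Thus $\alpha_n/t_n$ increases by $p_2$ from one link to the next. The $(n,n+1)$ and $(n,n)$ elements give the rest of Eq. (4), and Eq. (A2) gives $q(E)=2\gamma(E-V_1)$. Conversely, Eq. (A1) determines an antisymmetric $B$ uniquely, so every solution of Eq. (4) is exact.

### 2. Connecting two lattices

For $r=1$ we have $\partial_\lambda\ln|E_j-E_k|=p_2(E_j+E_k)+p_1$. These terms cancel in the logarithm of Eq. (5), so the cross-ratios are conserved.

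Now suppose that the cross-ratios agree. There is then a real Möbius map $g$ with $g(E_k)=E_k'$ for all $k$, which we take to be affine if $L=2$. A Möbius map that preserves the order of three or more points is increasing and has no pole between them.

Shift the spectrum so that $0\in[E_L,E_1]$. Then $g$ is the map

$$g_\epsilon(E)=\frac{E}{1-\epsilon E}$$

followed by an increasing affine map, with $1-\epsilon E_k>0$ for all $k$. Since $g_\epsilon$ is the flow of $p(E)=E^2$, ramps with $\gamma=0$ match the two spectra without changing the weights.

To match the weights, apply $g_\epsilon$ with small $\epsilon$, then the Toda flow for a signed interval $s$, and then $g_{-\epsilon}$. This restores the levels and adds $2s\,g_\epsilon(E_k)$ to $\ln w_k$, up to normalization.

Choose $L-1$ distinct small nonzero values $\epsilon_j$. The functions $1$ and $g_{\epsilon_j}$ span the same space as $1$ and $(1-\epsilon_jE)^{-1}$. A nontrivial combination of the latter has a nonzero numerator of degree at most $L-1$, so it cannot vanish at all $L$ levels. These functions therefore form a basis on the spectrum, and $L-1$ such steps produce any weights.

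For $r=2$, use the coordinates $E_k$ and $y_k=\ln w_k$, the latter modulo a common constant. Define

$$X_j=\sum_kE_k^j\,\partial_{E_k},\qquad Y_j=\sum_kE_k^j\,\partial_{y_k}.$$

Result 1 allows the flows of $X_0,\dots,X_3$ and $Y_1$. The master-symmetry relations [14]

$$[X_2,X_j]=(j-2)X_{j+1},\qquad[X_2,Y_j]=jY_{j+1}$$

follow by direct calculation, and they generate all higher $X_j$ and $Y_j$. These span every tangent space, because the Vandermonde matrix of the levels is invertible.

The Chow–Rashevskii theorem [19] states that if the iterated brackets of a family of smooth vector fields span every tangent space of a connected manifold, then any two points are joined by finitely many forward or backward flows of the family. This completes the proof of Result 2.

### 3. Tilted and flat lattices

Set $t=1$ and shift both lattices to have zero trace. Both spectra are then symmetric about zero. If a Möbius map $g$ sends one to the other in order, so does $-g(-E)$. The two maps agree at more than two points, so $g$ is odd. Having no pole at zero, it is linear. The ratio $\operatorname{Tr}H^4/(\operatorname{Tr}H^2)^2$ must therefore be the same for both lattices.

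Counting closed paths gives

$$\operatorname{Tr}H^2=2(L-1)+\frac{L(L^2-1)}{12}V_0^2,$$

$$\operatorname{Tr}H^4=6L-10+(L-1)^3V_0^2+\frac{L(L^2-1)(3L^2-7)}{240}V_0^4 .$$

Subtracting the flat-lattice ratio, we find

$$\operatorname{Tr}H^4-\frac{3L-5}{2(L-1)^2}(\operatorname{Tr}H^2)^2=(L-2)(L-3)\left[\frac{3L-1}{6}V_0^2+\frac{L(L+1)(3L+7)}{1440}V_0^4\right].$$

This is positive for $L\ge4$ and $V_0\neq0$, which proves Result 3.

### 4. Decoupling a tilted lattice

By reflection we may assume decreasing site energies and $\gamma=1$. As long as all $V_n-V_{n+1}\ge|V_0|/2$, Eq. (4) gives $t_n(s)\le te^{-|V_0|s/2}$. It also gives

$$\partial_s(V_n-V_{n+1})\ge-4\max_mt_m^2 .$$

Each difference therefore falls by at most $4t^2/|V_0|$, which is less than $|V_0|/2$ when $t\le|V_0|/3$. The assumption thus holds for all $s$, and $\ell\le2t/|V_0|$.

## APPENDIX B: DURATION OF THE EIGENSTATE PREPARATION

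Along the flow of Sec. II D, the characteristic polynomial is always $\chi(x)=\sin N\theta/\sin\theta$, where $x=2\cos\theta$. We have

$$\chi'(x_k)=\frac{(-1)^{k+1}N}{2\sin^2\theta_k},\qquad w_k(s)\propto\frac{e^{2sx_k}}{|\chi'(x_k)|},\qquad t_n(s)\le\|H\|\le2 .\tag{B1}$$

### 1. Lower bound

Let $X$ be the position operator, $K(\tau)$ the driving Hamiltonian, and $\eta>0$. The anti-Hermitian part of $e^{\eta X}Ke^{-\eta X}$ has norm at most $2J\sinh\eta$. This bounds the growth rate of $\|e^{\eta X}\psi(\tau)\|$. A particle starting on site 1 therefore has amplitude at most $\exp[2JT\sinh\eta-\eta(L-1)]$ on site $L$.

Every state in Eq. (9) has $|\psi_k(L)|\ge N^{-3/2}$. Taking $\eta=(\ln N/N)^{1/3}$ gives the lower bound in Result 4.

### 2. Upper bound for every size

We show that

$$t_n(s)\le40N^2/s^2\qquad\text{for all }n\text{ and }s>0.\tag{B2}$$

Work in the instantaneous eigenbasis, where $H$ is diagonal. Let $\Pi$ project onto the first $n$ sites, so that $t_n=\|(1-\Pi)H\Pi\|$. The range of $\Pi$ consists of the vectors $(\sqrt{w_k}f(x_k))_k$ with $\deg f<n$. By Lagrange interpolation at $x_1,\dots,x_n$, these are the vectors $(v,Mv)$ with $v\in\mathbb R^n$ and

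$$M_{jk}=\sqrt{\frac{w_j}{w_k}}\prod_{i\le n,\ i\ne k}\frac{x_j-x_i}{x_k-x_i},\qquad k\le n<j.$$

Put $d=x_k-x_j>0$ and $R_i=|x_j-x_i|/|x_k-x_i|$. Equation (B1) gives $w_j/w_k=e^{-2sd}\prod_{i\ne j,k}R_i^{-1}$. Hence

$$\ln|M_{jk}|\le-sd+\tfrac12\sum_{i\ne j,k}|\ln R_i| .$$

The triangle inequality bounds $|\ln R_i|$ by $\ln(1+d/|x_i-x_j|)+\ln(1+d/|x_i-x_k|)$. Any two levels obey

$$|x_i-x_j|\ge4\sin^2\tfrac{\theta_i-\theta_j}{2}\ge4(i-j)^2/N^2 .\tag{B3}$$

Each of the two resulting sums is therefore at most $2\int_0^\infty\ln(1+dN^2/4z^2)\,dz=\pi N\sqrt d$. We obtain

$$|M_{jk}|\le e^{\pi N\sqrt d-sd}.$$

Set $d_0=(2\pi N/s)^2$. For $d\ge d_0$ we have $|M_{jk}|\le e^{-sd/2}$, and Eq. (B3) gives $sd/4\ge\pi(j-k)$. Using also $d\ge4/N^2$ and $d^2e^{-sd/4}\le64/(es)^2$, we find

$$d\,|M_{jk}|\le\frac{16N^2}{e^2s^2}\,e^{-\pi(j-k)}\qquad(d\ge d_0).\tag{B4}$$

Now write $H-x_n=D_0+D_++D_-$. Here $D_0$ is $H-x_n$ with its eigenvalues clipped to $[-d_0,d_0]$, and $D_\pm$ are the positive and negative remainders. The matrix $D_+$ acts only on indices $k\le n$, and $D_-$ only on $j>n$. The description of the range of $\Pi$ gives

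$$\|(1-\Pi)D_+\|\le\|MD_+\|,\qquad\|D_-\Pi\|\le\|D_-M\| .$$

The nonzero entries of $MD_+$ and $D_-M$ have $d\ge d_0$ and modulus at most $d|M_{jk}|$. At most $m$ entries have $j-k=m$, and $\sum_mme^{-\pi m}<1/20$. Summing Eq. (B4) gives

$$t_n\le\Big(4\pi^2+\frac{32}{20e^2}\Big)\frac{N^2}{s^2}<\frac{40N^2}{s^2}.$$

Integrating $\min\{2,40N^2/s^2\}$ over $s$ yields $\ell_L\le4\sqrt{20}\,N<18N$.

### 3. Upper bound for large lattices

We prove Eq. (11). The division of the spectrum into void, band and saturated regions is familiar from the continuum limit of the Toda lattice and from discrete orthogonal polynomials [20,21]. We need a bound that holds on every link, including those where these regions change. For this we combine a pole cancellation, in the spirit of discrete loop equations [22], with the idea of reflectionless limits [23].

Let $N\to\infty$ with $s=\kappa N$, and let $n=n(N)$ be any sequence of links. By compactness we may pass to a subsequence along which the measures and lattice parameters below converge. The index $m$ denotes a site at a fixed distance from $n$.

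**Step 1: limiting densities.** Let $P_m$ and $Q_m$ be the monic characteristic polynomials of $H$ restricted to sites $1,\dots,m$ and $m,\dots,L$, with $P_0=Q_{L+1}=1$. For $m\le m'$, Cramer's rule and expansion of the determinant give

$$G_{mm'}\equiv\langle m|(x-H)^{-1}|m'\rangle=\frac{t_m\cdots t_{m'-1}P_{m-1}Q_{m'+1}}{\chi},\qquad\chi=P_nQ_{n+1}-t_n^2P_{n-1}Q_{n+2}.\tag{B5}$$

The zeros of $P_{m-1}Q_{m+1}$ interlace the $x_k$, whose limiting density is $\rho(x)=1/(\pi\sqrt{4-x^2})$. The zero counting measures of $P_{m-1}$ and $Q_{m+1}$, divided by $N$, therefore tend to $d\nu=\sigma\rho\,dx$ and $(1-\sigma)\rho\,dx$, with $0\le\sigma\le1$. The measure $\nu$ is the same for all $m$, because consecutive $P_m$ have interlacing zeros.

The function $G_{mm}$ tends to the Stieltjes transform $G_m$ of a probability measure on $[-2,2]$. It has no zeros off that interval. Define, also off $[-2,2]$,

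$$S(x)=\int\frac{d\nu(y)}{x-y},\qquad W(x)=\pi\sqrt{x^2-4}\,[\kappa+S(x)],$$

with $\sqrt{x^2-4}\sim x$ at infinity.

**Step 2: two entire functions.** We claim that

$$\cos W(x)\quad\text{and}\quad\sqrt{x^2-4}\;G_m(x)\sin W(x)\tag{B6}$$

extend to entire functions of $x$. Introduce

$$u_m(\theta)=C_1\sin\theta\,\frac{e^{sx}P_{m-1}(x)}{t_1\cdots t_{m-1}},\qquad v_m(\theta)=C_2\sin\theta\,\frac{e^{-sx}Q_{m+1}(x)}{t_m\cdots t_{L-1}} .$$

We have $\psi_k(1)\propto e^{sx_k}\sin\theta_k$, and the residue of $G_{1L}$ gives $\psi_k(1)\psi_k(L)\propto(-1)^k\sin^2\theta_k$. Solving the eigenvalue equation from either end, we can thus choose $C_1$ and $C_2$ so that

$$u_m(\theta_k)=(-1)^kv_m(\theta_k)=\psi_k(m).\tag{B7}$$

Both functions are odd and $2\pi$-periodic, so the first equality holds at $\theta=\pi k/N$ for every integer $k$.

Let superscripts $\pm$ denote evaluation at $\theta\pm\pi/2N$. By Eq. (B7), the numerator of

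$$F_{mm'}=\frac{u_m^+v_{m'}^-+v_m^+u_{m'}^-}{\cos N\theta}$$

vanishes at every zero of the denominator. Hence $F_{mm'}$ is entire in $\theta$. Equation (B5) gives, with one constant $C$ and for $m\le m'$,

$$u_mv_{m'}=C\sin\theta\sin N\theta\;G_{mm'},\qquad t_n(u_{n+1}v_n-u_nv_{n+1})=C\sin\theta\sin N\theta .\tag{B8}$$

On each line of constant $\operatorname{Im}\theta\ne0$ we have, uniformly,

$$u_m^+/u_m^-\to\mu=e^{-2\pi(\kappa+S)\sin\theta}.$$

Since $\sin(N\theta\pm\pi/2)=\pm\cos N\theta$, the first identity in Eq. (B8) then gives $v_m^+/v_m^-\to-1/\mu$. Using both identities, and the boundedness of $t_nG_{n,n+1}$ on the line, we obtain

$$-\frac{F_{mm}}{C}\to\sin\theta\,(\mu-\mu^{-1})\,G_m,\qquad-\frac{t_n(F_{n+1,n}-F_{n,n+1})}{C}\to\sin\theta\,(\mu+\mu^{-1}).$$

The left sides are entire and periodic. By the maximum principle they also converge between the lines, so both limits are entire in $\theta$.

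The first limit is even, and hence entire in $x$. The second is odd, and hence equals $\sin\theta$ times an entire function of $x$. For $\operatorname{Im}\theta>0$ we have $\sqrt{x^2-4}=-2i\sin\theta$ and $\mu=e^{-iW}$, which proves the claim. Both functions in Eq. (B6) are real for $x>2$, and therefore on the whole real axis.

**Step 3: a single band.** Because $\cos W$ is entire, $W$ extends continuously from above to $(-2,2)$. Indeed, its set of limit values at any point is connected and lies in a discrete set. The boundary value is

$$W(x+i0)=\pi\sigma(x)+i\pi\sqrt{4-x^2}\,h(x),\qquad h(x)=\kappa+\mathrm{PV}\!\!\int\frac{d\nu(y)}{x-y}.$$

We may thus take $\sigma$ and $h$ to be continuous. Since $\cos W$ is real, $h\sin\pi\sigma=0$. On each maximal interval $I\subset(-2,2)$ where $h\neq0$, either $\sigma\equiv0$ or $\sigma\equiv1$.

If $\sigma\equiv0$ on $I$, then $h$ is nonincreasing there. Suppose that the left end of $I$ exceeds $-2$. Then $h$ vanishes at that end, is negative on $I$, and cannot return to zero, so $I$ extends to $2$. But then $\nu$ lies to the left of $I$, which forces $h\ge\kappa>0$, a contradiction.

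Thus $I=(-2,a)$ for some $a$. On it $h>0$, either because $h(a)=0$, or because $a=2$ and $\nu=0$.

If $\sigma\equiv1$ on $I$, we use $\mathrm{PV}\!\int\rho(y)\,dy/(x-y)=0$ to write $h=\kappa-\int(1-\sigma)\rho\,dy/(x-y)$. The mirror image of the same argument gives $I=(b,2)$ and $h>0$.

There are therefore numbers $-2\le a\le b\le2$ such that $h=0$ on $(a,b)$ and $h>0$ on the two outer intervals, either of which may be empty. We have $\sigma=0$ on the left interval and $\sigma=1$ on the right one.

**Step 4: the measure of $G_m$ is supported in $[a,b]$.** Suppose that $a>-2$. The function

$$\Phi(x)=\kappa x+\int\ln|x-y|\,d\nu(y)$$

has derivative $h>0$ on $(-2,a)$. Weak convergence of the zeros gives $N^{-1}\ln|e^{sx}P_{m-1}(x)|\le\Phi(x)+o(1)$, uniformly on compact subsets of $[-2,a)$.

Fix a small $\epsilon>0$. The interval $[a-\epsilon,a-\epsilon/2]$ contains of order $N$ levels but only $o(N)$ zeros of $P_{m-1}$. It therefore contains a level $x_*$ with no zero in the two adjacent level spacings. By interlacing, the zeros within a distance $\eta$ of $x_*$ contribute $O(\eta|\ln\eta|)+o(1)$ to $N^{-1}\ln|P_{m-1}(x_*)|$. The upper bound is thus attained at $x_*$, up to $o(1)$.

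Equation (B7) now shows that, for $x_k\le a-2\epsilon$, the amplitude $|\psi_k(m)|$ is exponentially smaller than the amplitude at $x_*$, which is at most one. The limiting measure has no mass on $[-2,a)$.

The same argument applies to $e^{-sx}Q_{m+1}$, whose potential has derivative $-h<0$ on $(b,2)$. It excludes mass on $(b,2]$.

**Step 5: $t_n\to(b-a)/4$.** The spectral measure of site $m$ has mean $V_m$ and variance $t_{m-1}^2+t_m^2$. If $a=b$, Step 4 gives $t_n\to0$, and Eq. (11) holds trivially.

Suppose that $a<b$. Then $\nu$ is neither $0$ nor $\rho\,dx$, so the distance of $n$ from both ends diverges. On $(a,b)$, $\sin W$ is real. It has only isolated zeros, because $\cos W$ is entire and nonconstant. Equation (B6) then shows that $G_m(x+i0)$ is purely imaginary almost everywhere on $(a,b)$.

The bounded harmonic function $\arg G_m$ thus has boundary values $-\pi$, $-\pi/2$ and $0$ on $(-\infty,a)$, $(a,b)$ and $(b,\infty)$. Together with $G_m\sim1/x$, this fixes

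$$G_m(x)=[(x-a)(x-b)]^{-1/2}.$$

Put $t_*=(b-a)/4$. The first two moments of this measure give $V_m\to(a+b)/2$ and $t_{m-1}^2+t_m^2\to2t_*^2$, for $m=n-1,n,n+1$. Its fourth central moment, at $m=n$, gives

$$(t_{n-1}^2+t_n^2)^2+t_{n-2}^2t_{n-1}^2+t_n^2t_{n+1}^2\to6t_*^4 .$$

In the limit, $t_{n-2}=t_n$ and $t_{n+1}=t_{n-1}$, so $t_{n-1}^2t_n^2\to t_*^4$. This product and the sum $2t_*^2$ imply $t_n\to t_*$. In particular, the limit is at most 1.

**Step 6: the width of the band.** Take $a<a'<b'<b$, and integrate $h=0$ against

$$\omega(x)=\frac{1}{\pi\sqrt{(x-a')(b'-x)}}$$

over $(a',b')$. The integral $\mathrm{PV}\!\int\omega(x)\,dx/(x-y)$ vanishes for $a'<y<b'$. It is positive for $y<a'$, and it equals $-[(y-a')(y-b')]^{-1/2}$ for $y>b'$.

The order of integration can be exchanged by the $L^p$ duality of the Hilbert transform. This applies because $\omega\in L^{3/2}$ and $\nu$ has a bounded density near $[a',b']$. With $\sigma\le1$, we obtain

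$$\kappa\le\int_{b'}^2\frac{\rho(y)\,dy}{\sqrt{(y-a')(y-b')}}=\frac1\pi\int_0^\infty\frac{dz}{\sqrt{z\,(A+4z)(\Delta+A'z)}} .$$

Here we substituted $y=(b'+2z)/(1+z)$ and set $A=2+b'$, $A'=2-a'$ and $\Delta=b'-a'$.

The Cauchy–Schwarz inequality gives $(A+4z)(\Delta+A'z)\ge(\sqrt{A\Delta}+2\sqrt{A'}z)^2$. Integrating, we find $\kappa\le(4AA'\Delta)^{-1/4}$. Moreover,

$$AA'-4\Delta=(2+a')(2-b')\ge0,$$

so $\kappa\le1/(2\sqrt\Delta)$. Letting $a'\to a$ and $b'\to b$ gives $t_*\le1/(16\kappa^2)$. Since the sequence $n(N)$ was arbitrary, Eq. (11) follows.

### 4. Total duration

We have $\ell_L/N=\int_0^\infty\max_nt_n(\kappa N)\,d\kappa$. By Eqs. (B1) and (B2), the integrand is dominated by the integrable function $\min\{2,40/\kappa^2\}$. Fatou's lemma and Eq. (11) give

$$\limsup_{L\to\infty}\frac{\ell_L}{N}\le\int_0^\infty\min\Big\{1,\frac1{16\kappa^2}\Big\}\,d\kappa=\frac12 .$$

The CD term alone performs the preparation in time $\ell_L/J$ with tunneling at most $J$. The lower bound of App. B 1 therefore applies to $\ell_L$, which completes the proof of Result 4.

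## REFERENCES

[1] M. Demirplak and S. A. Rice, J. Phys. Chem. A **107**, 9937 (2003).

[2] M. V. Berry, J. Phys. A **42**, 365303 (2009).

[3] D. Sels and A. Polkovnikov, Proc. Natl. Acad. Sci. USA **114**, E3909 (2017).

[4] E. J. Meier, K. Ngan, D. Sels, and B. Gadway, arXiv:2005.07052.

[5] I. Čepaitė, A. Polkovnikov, A. J. Daley, and C. W. Duncan, PRX Quantum **4**, 010312 (2023).

[6] K. Takahashi and A. del Campo, Phys. Rev. X **14**, 011032 (2024).

[7] S. Morawetz and A. Polkovnikov, PRX Quantum **6**, 040320 (2025).

[8] A. Orfi and D. Sels, arXiv:2611.36406.

[9] S. Masuda and S. A. Rice, Phys. Rev. A **89**, 033621 (2014).

[10] F. Impens and D. Guéry-Odelin, arXiv:2606.23324.

[11] M. Okuyama and K. Takahashi, Phys. Rev. Lett. **117**, 070401 (2016).

[12] J. Moser, in *Dynamical Systems, Theory and Applications*, Lecture Notes in Physics Vol. 38 (Springer, 1975), p. 467.

[13] Yu. Berezansky and M. Shmoish, J. Nonlinear Math. Phys. **1**, 116 (1994).

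[14] P. A. Damianou, *Symmetries of Toda equations*, arXiv:1411.0123.

[15] M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).

[16] M.-H. Yung, Phys. Rev. A **74**, 030303 (2006); A. Kay, W. Xie, and C. Tamon, arXiv:1609.01854.

[17] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[18] E. Román-Cortés *et al.*, arXiv:2612.22884.

[19] W.-L. Chow, Math. Ann. **117**, 98 (1939).

[20] P. Deift and K. T.-R. McLaughlin, Mem. Am. Math. Soc. **131**, No. 624 (1998).

[21] J. Baik, T. Kriecherbauer, K. T.-R. McLaughlin, and P. D. Miller, *Discrete Orthogonal Polynomials* (Princeton University Press, 2007).

[22] A. Borodin, V. Gorin, and A. Guionnet, Publ. Math. IHÉS **125**, 1 (2017).

[23] C. Remling, Ann. Math. **174**, 125 (2011).
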